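\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thexrefthm}{Theorem \thexref}
\newenvironment{xrefthm}[1]{\def\thexref{\ref{#1}}\begin{thexrefthm}}{\end{thexrefthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Dd}{\mathscr D}
\newcommand{\TW}{\mathscr{TW}}
\newcommand{\PW}{\mathscr{PW}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ld}{Ldim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lrw}{lrw}

\title{Sparsifying stable classes without loss of width:\\ the case of rankwidth and linear rankwidth}
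\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable classes with bounded linear rankwidth are known to be first-order transductions of classes with bounded pathwidth, and the same holds for rankwidth and treewidth. We determine the exact width needed in both theorems.
1) A stable class with linear rankwidth at most $r$ is a transduction of a class with pathwidth at most $r$.
2) A stable class with rankwidth at most $r$ is a transduction of a class with treewidth at most $r$.
The bounds do not depend on the excluded half-graph, and they are optimal for every $r\geq 1$.

We also sharpen two structural results on graphs with linear rankwidth at most $r$.
1) These graphs can be partitioned into $4^r$ cographs, and the largest ratio $\chi/\omega$ among them is $2^{\Theta(r)}$.
2) The number of such unlabeled graphs of order $n$ is $2^{(2r+O(1))n}$ for large $n$.
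In both cases the previous exponent was quadratic in $r$.
\end{abstract}

\noindent\textbf{Keywords:} rankwidth, linear rankwidth, treewidth, pathwidth, stability, first-order transduction, Littlestone dimension, cographs, $\chi$-bounded.

\tableofcontents

\section{Introduction}

First-order transductions compare classes of graphs by asking whether one can be encoded in the other. They give a precise meaning to the idea that a dense class is a sparse class in disguise. The basic obstruction to this is the presence of large half-graphs, which encode long linear orders. Classes in which no formula defines long orders are called \emph{stable}.

Ne\v set\v ril, Ossona de Mendez, Rabinovich and Siebertz \cite{NORS,NORSsoda} proved that half-graphs are the only obstruction when the linear rankwidth is bounded: such a class is stable if and only if it is a transduction of a class with bounded pathwidth. Together with Pilipczuk \cite{NOPRS}, they then proved the analogous statement for rankwidth and treewidth. Later work treats twin-width \cite{GPT}, and the recovery of the sparse graph from the dense one \cite{DGP,MS}.

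These theorems leave open how much width is needed. The proofs in \cite{NORS,NOPRS} use recursive factorizations of depth up to $3k^k$, where $k$ is the (linear) NLC-width, which may itself be exponential in the (linear) rankwidth. The question is meaningful because the pathwidth and treewidth hierarchies are both strict under transductions \cite{BNOS,GGJPT}. We show that the width need not increase at all. (Definitions are given in Section~\ref{sec:prelim}.)

\begin{xrefthm}{thm:main}
Let $r\geq 1$ and let $\Cc$ be a class with rankwidth (resp.\ linear rankwidth) at most~$r$. The following are equivalent:
\begin{enumerate}
\item $\Cc$ is stable,
\item $\Cc$ excludes some semi-induced half-graph,
\item $\Cc$ is a transduction of a class with treewidth (resp.\ pathwidth) at most $r$.
\end{enumerate}
\end{xrefthm}

The order of the excluded half-graph affects the formula and the number of colors, but not the width. In fact the dense and the sparse hierarchies agree level by level.

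\begin{xrefthm}{thm:levels}
Let $r\geq 1$. A class is a transduction of a class with treewidth (resp.\ pathwidth) at most $r$ if and only if it is a transduction of a stable class with rankwidth (resp.\ linear rankwidth) at most $r$. In particular, $r$ cannot be replaced by $r-1$ in item~3 of Theorem~\ref{thm:main}.
\end{xrefthm}

The proof follows the general plan of \cite{NOPRS}, which builds on Colcombet \cite{Col} and on Bonamy and Pilipczuk \cite{BP}. One factorizes the decomposition tree recursively, and cuts each quotient tree into blocks so that every branch meets few of them. Three points make the bound exact. The levels of the factorization are indexed by matrix rank. On each level a single system of blocks serves all pairs of vertex types; we obtain it from Littlestone's prediction rule \cite{Lit}. (A related descent argument, with the ladder index, is used in \cite{GPT}.) Finally, each level costs one pointer, except the first and the last, which cost none.

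The paper \cite{NORS} also proves that graphs with linear rankwidth at most $r$ can be partitioned into $3(r+2)!\,2^{\binom{r+1}{2}}$ cographs. It asks for the growth rate of
\[
g(r)=\sup\{\chi(G)/\omega(G) : \lrw(G)\leq r\},
\]
for which it gives an exponential lower bound. We show that $g(r)=2^{\Theta(r)}$, although we do not determine the base of the exponential.

\begin{xrefthm}{thm:cog}
Every graph with linear rankwidth at most $r$ can be partitioned into at most $4^r$ cographs with cotrees of depth at most $r+2$. Moreover, $2^{r-1}/(r+1)^2\leq g(r)\leq 4^r$.
\end{xrefthm}

Finally, the encoding in \cite{NORS} uses about $r^2/2$ bits per vertex. The right number is $2r+O(1)$.

\begin{xrefthm}{thm:count}
For $r\geq 2$, the number of unlabeled graphs of order $n$ with linear rankwidth at most $r$ lies between $2^{(2r-3)n-O_r(\log n)}$ and $2^{(2r+1)n}$.
\end{xrefthm}

Section~\ref{sec:towers} introduces the sparse graphs that we use. Theorems~\ref{thm:main} and~\ref{thm:levels} are proved in Section~\ref{sec:stable}, and Theorems~\ref{thm:cog} and~\ref{thm:count} in Section~\ref{sec:linear}.

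\section{Width measures and stability}\label{sec:prelim}

\subsection{Graphs and trees}

Graphs are finite and simple. For a graph $G$ we write $V$ for its vertex set and $A$ for its adjacency matrix over $\F$. The submatrix with rows $X$ and columns $Y$ is $A[X,Y]$. A \emph{cograph} is a graph built from single vertices by disjoint unions and joins, and a tree describing this construction is a \emph{cotree}. Cographs are perfect and closed under complementation. The depth of a rooted tree is the largest number of nodes on a path starting at the root.

In a rooted tree, $x\preceq y$ means that $x$ is a descendant of $y$, possibly $y$ itself. We then say that $x$ is \emph{lower} than $y$. The parent of $x$ is $p(x)$, and the \emph{branch} of $x$ is the path from $x$ to the root. A \emph{subtree} is a nonempty connected set $X$ of nodes, and $\tp(X)$ is its highest node. A \emph{factorization} of a tree is a partition into subtrees. If a subtree $X$ meets the branch of $u$, the lowest node in the intersection is the \emph{entry} $\ent_X(u)$.

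\subsection{Width measures}

The classes of all graphs with treewidth at most $r$ and with pathwidth at most $r$ are denoted by $\TW_r$ and $\PW_r$. Their members are the subgraphs of chordal graphs, respectively interval graphs, with clique number at most $r+1$.

A \emph{rank decomposition} of $G$ is a rooted tree $T$ with leaf set $V$ in which every inner node has two children. Let $V_x$ be the set of leaves below $x$. The width of $T$ is $\max_x\rank A[V_x,V\setminus V_x]$, and the \emph{rankwidth} of $G$ is the least width of a rank decomposition. This is the rooted form of the definition in \cite{OS}. The width of a linear order on $V$ is the maximum of $\rank A[X,V\setminus X]$ over its initial segments $X$. The \emph{linear rankwidth} $\lrw(G)$ is the least width of a linear order.

\subsection{Transductions and stability}

A \emph{monadic lift} of a graph is an expansion by unary predicates. A class $\Cc$ is a \emph{transduction} of a class $\Dd$ if there are first-order formulas $\nu(x)$ and $\varphi(x,y)$ with the following property. For every $G\in\Cc$ there is a monadic lift of a graph in $\Dd$ in which $\nu$ defines the vertices and $\varphi$ the edges of a copy of $G$. This relation between classes is transitive.

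A \emph{semi-induced half-graph of order $h$} consists of distinct vertices $a_1,\dots,a_h,b_1,\dots,b_h$ such that $a_ib_j$ is an edge if and only if $i\leq j$. A class is \emph{stable} if for every formula $\varphi(\bar x,\bar y)$ there is an $h$ such that no graph in the class has tuples $\bar a_1,\dots,\bar a_h,\bar b_1,\dots,\bar b_h$ with $\varphi(\bar a_i,\bar b_j)\Leftrightarrow i\leq j$. Thus a stable class excludes some semi-induced half-graph. We use the following two results.

\begin{theorem}[see \cite{AA,NOPRS}]\label{thm:twstable}
Every transduction of a class with bounded treewidth is stable.
\end{theorem}

\begin{theorem}[\cite{BNOS} for pathwidth, \cite{GGJPT} for treewidth]\label{thm:strict}
For every $r\geq 1$, the class $\PW_r$ is not a transduction of $\PW_{r-1}$, and the class $\TW_r$ is not a transduction of $\TW_{r-1}$.
\end{theorem}

\subsection{Littlestone dimension}

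Fix a graph $G$. The \emph{Littlestone dimension} of $X\subseteq V$ is defined as follows. We let $\Ld\emptyset=-1$, and $\Ld X\geq 0$ for nonempty $X$. For $n\geq 0$ we let $\Ld X\geq n+1$ if, for some $w\in V$, both $X\cap N(w)$ and $X\setminus N(w)$ have dimension at least $n$. The dimension is monotone under inclusion.

\begin{theorem}[Shelah, Hodges; see {\cite[Lemma 6.7.9]{Hod}}]\label{thm:hodges}
For every $h$ there is an $\ell$ such that $\Ld V\leq\ell$ in every graph with no semi-induced half-graph of order $h$.
\end{theorem}

In \cite{Hod} coincidences $a_i=b_j$ are allowed. This makes no difference: a coincidence forces $i>j$, so the coincidences form a forest on the indices, and half of the indices avoid them.

For $X\subseteq V$ and $w\in V$, let $\lambda_X(w)=1$ if $\Ld(X\cap N(w))=\Ld X$, and let $\lambda_X(w)=0$ otherwise. This is the prediction rule of \cite{Lit}.

\begin{lemma}\label{lem:predict}
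Let $\emptyset\neq Y\subseteq X$ with $\Ld Y=\Ld X$. If $A(w,v)$ has the same value for all $v\in Y$, then this value is $\lambda_X(w)$.
\end{lemma}

\begin{proof}
If the value is $1$, then $Y\subseteq X\cap N(w)$, so $\lambda_X(w)=1$. If it is $0$, then $X\setminus N(w)$ has the same dimension as $X$. Hence $X\cap N(w)$ has smaller dimension, and $\lambda_X(w)=0$.
\end{proof}

\section{Towers of factorizations}\label{sec:towers}

\subsection{Pointer graphs}

A \emph{tower of height $r$} on a rooted tree $T$ is a sequence $\cP_1,\dots,\cP_r$ of factorizations of $T$, each refining the previous one. Add a new node $\infty$ as the parent of the root. For a node $x$ of $T$ and $k\in[r]$, define the \emph{pointer}
\[
f_k(x)=p(\tp(X)),\qquad\text{where }x\in X\in\cP_k.
\]
Let $P(x)=\{f_1(x),\dots,f_r(x)\}$ and $P(\infty)=\emptyset$. According to whether or not $x$ is the top of its part, we have
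\begin{equation}\label{eq:parent}
f_k(x)=p(x)\qquad\text{or}\qquad f_k(x)=f_k(p(x)).
\end{equation}
The \emph{pointer graph} of the tower has vertex set $V(T)\cup\{\infty\}$ and the edges $xf_k(x)$. Graphs with a similar recursive structure are used in \cite{GKRSS} to bound weak coloring numbers from below.

\begin{lemma}\label{lem:pointer}
Let $H$ be the pointer graph of a tower of height $r$, let $L$ be a branch of $T$, and let $H_L=H[L\cup\{\infty\}]$.
\begin{enumerate}
\item $H$ has treewidth at most $r$, and $H_L$ has pathwidth at most $r$.
\item $H$ has rankwidth at most $r$.
\item The maps $f_1,\dots,f_r$ are defined in a monadic lift of $H$, and of $H_L$, by formulas that depend only on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give each node $x$, including $\infty$, the bag $\{x\}\cup P(x)$. By \eqref{eq:parent}, if $z\in P(x)$ then $z$ also lies in the bag of $p(x)$. So these bags form a tree decomposition of width at most $r$. Its restriction to $L\cup\{\infty\}$ is a path decomposition of $H_L$.

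(2) We use induction on $r$. For $r=0$ the graph is edgeless. Let $r\geq1$, let $X\in\cP_1$ and let $z=p(\tp(X))$. The pointers of the nodes of $X$ lie in $X\cup\{z\}$. The graph $H[X]$ is the pointer graph of the restriction of $\cP_2,\dots,\cP_r$ to $X$, with $\infty$ deleted. So $H[X]$ has rankwidth at most $r-1$, and $H[X\cup\{z\}]$ has rankwidth at most $r$.

The graph $H$ is obtained by adding these graphs from the top down, each sharing only its vertex $z$ with the previous ones. Gluing two graphs at a vertex $z$ preserves rankwidth at most $r$. Indeed, in unrooted rank decompositions of the two graphs, identify the two leaves $z$ and attach a new leaf $z$ to the resulting node. The old cuts keep their ranks, and the new cut has rank at most $1$.

(3) Color the nodes from the top down with $r^2+r+1$ colors, so that the color of $x$ does not appear on $P(x)$, nor on $P(z)$ for any $z\in P(x)$. By \eqref{eq:parent} and induction, the nodes in each bag have distinct colors. A neighbor $y$ of $x$ outside $P(x)$ satisfies $x\in P(y)$, so its color does not appear on $P(x)$. Hence $f_k(x)$ is the only neighbor of $x$ of its color, and it suffices to record this color at $x$ for each $k$. The same formulas work in $H_L$, which is closed under the pointers.
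\end{proof}

\subsection{Factorizing by rank}

A \emph{rank function of order $r$} on $T$ assigns a value $\delta(x,y)\in\{0,\dots,r\}$ to each pair $x\preceq y$, in such a way that
\[
x'\preceq x\preceq y\preceq y'\quad\Longrightarrow\quad\delta(x',y')\leq\delta(x,y).
\]

Consider factorizations $\cF_0=\{T\},\cF_1,\dots,\cF_{r+1}$, each refining the previous one. The members of $\cF_k$ are the \emph{factors of level $k$}. For a factor $F$ of level $k\leq r$, let $Q_F$ be the set of tops of the factors of level $k+1$ inside $F$. Under the ancestor relation, $Q_F$ is a tree with root $\tp(F)$. For every other $q\in Q_F$ we let
\[
q^+=\begin{cases}\text{the parent of $q$ in $Q_F$}&\text{if }k<r,\\ q&\text{if }k=r.\end{cases}
\]
The level $k$ will always be clear from the context. The next lemma is a rank-indexed form of the forward Ramseyan splits of Colcombet \cite{Col}.

\begin{lemma}\label{lem:factor}
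For every rank function $\delta$ of order $r$, the factorizations can be chosen so that $\cF_{r+1}$ consists of singletons and the following holds. If $F$ is a factor of level $k\leq r$ with top $t$, and $q\in Q_F\setminus\{t\}$, then
\[
\delta(q,q^+)=\delta(q,t)=k.
\]
\end{lemma}

\begin{proof}
We maintain the invariant that $\delta(x,t)\geq k$ for every node $x\neq t$ of a factor $F$ of level $k$ with top $t$. It is trivial for $k=0$. To split $F$, start with $e=t$ and form the factor
\[
\{e\}\cup\{x\in F: x\prec e\text{ and }\delta(x,e)>k\}.
\]
This is a subtree by monotonicity. Remove it, and repeat with the top $e$ of each remaining component. The new factors satisfy the invariant for $k+1$, and for $k=r$ they are singletons.

If $k<r$, then $q$ was not put in the factor with top $q^+$, so $\delta(q,q^+)\leq k$. For $k=r$ this inequality is trivial. Thus $k\leq\delta(q,t)\leq\delta(q,q^+)\leq k$.
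\end{proof}

\section{Stable classes}\label{sec:stable}

\subsection{Cutting a quotient tree into blocks}

The following lemma is the only place where half-graphs are used.

\begin{lemma}\label{lem:blocks}
For all $h,m\geq 1$ there is a $K\geq 2m$ with the following property. Let $G$ have no semi-induced half-graph of order $h$. Let $Q$ be a tree with root $t$, and let $U_q\subseteq V$ $(q\in Q)$ be sets with $U_q\subseteq U_{q'}$ whenever $q\preceq q'$. For each $q\neq t$ let $q^+$ be $q$ or its parent. Let $\tau\colon U_t\to[m]$ be such that, for every $q\neq t$, vertices of $U_q$ with the same value of $\tau$ have the same neighbors in $U_t\setminus U_{q^+}$.

Then $Q$ has a factorization such that every branch meets at most $K$ parts. Moreover, each part $B$, with top $c$, has a coloring $\sigma_B\colon U_c\to[K]$ and a symmetric table $\Theta_B\colon[K]^2\to\{0,1\}$ such that
\[
A(u,v)=\Theta_B(\sigma_B(u),\sigma_B(v))\qquad\text{for all } q\in B\setminus\{c\},\ v\in U_q,\ u\in U_c\setminus U_{q^+}.
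\]
\end{lemma}

\begin{proof}
Let $\ell$ be given by Theorem~\ref{thm:hodges}, let $M=m2^m$, and let $K=4hM^2(m(\ell+1)+1)$.

\emph{Zones.} Put $U_{q,i}=U_q\cap\tau^{-1}(i)$. A \emph{zone} is a maximal subtree of $Q$ on which the vector $(\Ld U_{q,i})_{i\in[m]}$ is constant. The coordinates lie in $\{-1,\dots,\ell\}$ and do not increase when we go down. So every branch meets at most $m(\ell+1)+1$ zones.

Fix a zone $Z$ with top $b$. Give each $u\in U_b$ one of $M$ colors, namely
\[
\sigma(u)=\bigl(\tau(u),\lambda_{U_{b,1}}(u),\dots,\lambda_{U_{b,m}}(u)\bigr).
\]
For $u,v\in U_b$ let $\pi(u,v)=\lambda_{U_{b,\tau(v)}}(u)$. This value depends only on the ordered pair $(\sigma(u),\sigma(v))$. Lemma~\ref{lem:predict}, applied to $U_{q,\tau(v)}\subseteq U_{b,\tau(v)}$, gives
\begin{equation}\label{eq:predict}
A(u,v)=\pi(u,v)\qquad\text{for all } q\in Z\setminus\{b\},\ v\in U_q,\ u\in U_b\setminus U_{q^+}.
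\end{equation}
The function $\pi$ need not be symmetric. We say that $u$ and $v$ are in \emph{conflict} if $\pi(u,v)\neq\pi(v,u)$.

\emph{Parts.} We factorize $Z$ from the top down, starting with $c=b$. The part with top $c$ consists of all $q\in Z$ with $q\preceq c$ such that $U_c\setminus U_q$ contains no two vertices in conflict. This is a subtree containing $c$. Remove it, and repeat with the top of each remaining component.

Suppose that $c_0\succ c_1\succ\dots\succ c_N$ are the tops of consecutive parts of $Z$ on a branch, where $N=4hM^2$. For each $i<N$, the set $U_{c_i}\setminus U_{c_{i+1}}$ contains vertices $u_i,v_i$ with $\pi(u_i,v_i)=1$ and $\pi(v_i,u_i)=0$. These $2N$ vertices are distinct. There are $2h$ even indices $i_1<\dots<i_{2h}$ with the same pair $(\sigma(u_i),\sigma(v_i))$. If $i<j$ are two of them, then $c_j^+\preceq c_{j-1}\preceq c_{i+1}$. So $u_i,v_i\notin U_{c_j^+}$, while $u_j,v_j\in U_{c_j}$. By \eqref{eq:predict},
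\[
A(u_i,v_j)=1\qquad\text{and}\qquad A(v_i,u_j)=0.
\]
Hence $u_{i_1},u_{i_3},\dots,u_{i_{2h-1}}$ and $v_{i_2},v_{i_4},\dots,v_{i_{2h}}$ form a semi-induced half-graph of order $h$, a contradiction. So a branch meets at most $4hM^2$ parts in each zone, and at most $K$ parts in total.

\emph{Tables.} Let $B\subseteq Z$ be a part with top $c$, and let $\sigma_B$ be the restriction of $\sigma$ to $U_c$. Say that $q\in B\setminus\{c\}$ \emph{settles} the ordered pair $(u,v)$ if $v\in U_q$ and $u\in U_c\setminus U_{q^+}$. We must show that the adjacency of a settled pair depends only on its unordered pair of colors.

Let $\sigma(u)=\sigma(u')$ and $\sigma(v)=\sigma(v')$. If $(u,v)$ and $(u',v')$ are both settled, then $A(u,v)=A(u',v')$ by \eqref{eq:predict}. It remains to consider the case where $q$ settles $(u,v)$ and $q'$ settles $(v',u')$. Suppose that $A(u,v)\neq A(v',u')$. By \eqref{eq:predict} we have $\pi(u,v)\neq\pi(v',u')$, so $u$ and $v'$ are in conflict. As $u\in U_c\setminus U_q$ and $q\in B$, we get $v'\in U_q$. As $v'\in U_c\setminus U_{q'}$ and $q'\in B$, we get $u\in U_{q'}$. Thus $q$ settles $(u,v')$ and $q'$ settles $(v',u)$. Now \eqref{eq:predict} gives $\pi(u,v')=A(u,v')=\pi(v',u)$, contradicting the conflict.
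\end{proof}

\subsection{Encoding the graph in a pointer graph}

Fix $r,h\geq1$, a graph $G$ with no semi-induced half-graph of order $h$, and a rank decomposition $T$ of $G$ of width at most $r$. Then
\[
\delta(x,y)=\rank A[V_x,V\setminus V_y]
\]
is a rank function of order $r$. Let $\cF_0,\dots,\cF_{r+1}$ be given by Lemma~\ref{lem:factor}, and let $K$ be given by Lemma~\ref{lem:blocks} for $m=2^r$.

We define factorizations $\cB_0,\dots,\cB_{r+1}$, whose members are called \emph{blocks}, such that each term of the sequence
\[
\cF_0=\cB_0,\ \cF_1,\ \cB_1,\ \dots,\ \cF_r,\ \cB_r,\ \cF_{r+1}=\cB_{r+1}
\]
refines the previous one. Blocks of different levels are regarded as different, even if they are equal as sets, and likewise for factors. Blocks come with colorings and tables, as follows.

\emph{Levels $1\leq k\leq r$.} Let $F\in\cF_k$ have top $t$. The matrix $A[V_t,V\setminus V_t]$ has at most $2^r$ distinct rows; let $\tau(v)$ be the row of $v$. For $q\in Q_F\setminus\{t\}$ we have $\delta(q,q^+)=\delta(q,t)$. So the columns of $A[V_q,V\setminus V_{q^+}]$ are spanned by those indexed by $V\setminus V_t$. Hence vertices of $V_q$ with the same value of $\tau$ have the same neighbors outside $V_{q^+}$, and Lemma~\ref{lem:blocks} applies to $Q_F$ with $U_q=V_q$. For each resulting part, the union of the factors of level $k+1$ with tops in that part is a block of level $k$. It inherits the coloring and the table of the part. Every branch meets at most $K$ blocks of level $k$ inside $F$.

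\emph{Level $0$.} The only block is $T$. It gets a constant coloring and the zero table. Recall that $\delta(q,q^+)=0$ on this level, so there are no edges between $V_q$ and $V\setminus V_{q^+}$.

Thus, for every block $B$ of level $k\leq r$ with top $c$, and every top $q\neq c$ of a factor of level $k+1$ inside $B$, we have
\begin{equation}\label{eq:table}
A(u,v)=\Theta_B(\sigma_B(u),\sigma_B(v))\qquad\text{for all }v\in V_q,\ u\in V_c\setminus V_{q^+}.
\end{equation}

\emph{Level $r+1$.} Let $B=\{y\}$, where $y$ has children $y_1,y_2$. Color $u\in V_{y_i}$ by $i$ and by its row in $A[V_{y_i},V\setminus V_{y_i}]$. This coloring $\sigma_B$ uses at most $2^{r+1}\leq K$ colors. It determines the adjacency between $V_{y_1}$ and $V_{y_2}$, which we record in a symmetric table $\Theta_B$. Blocks consisting of a leaf on this level need no table.

Each vertex will store information about a bounded number of blocks.

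\begin{definition}
The factors and blocks \emph{seen} by $u\in V$ are those given by the following rules.
\begin{enumerate}
\item[(S1)] The vertex $u$ sees the factor $T$ of level $0$.
\item[(S2)] If $u$ sees a factor $F$ of level $k$, then it sees all blocks of level $k$ inside $F$ that meet its branch.
\item[(S3)] If $u$ sees a block $B$ of level $k\leq r$, then it sees the lowest factor of level $k+1$ inside $B$ that meets its branch. If $k<r$, it also sees the second lowest such factor, if there is one.
\end{enumerate}
\end{definition}

A vertex sees at most $(2K)^k$ blocks of level $k$. If it sees a block of level $k$, then it also sees the factors of levels $0,\dots,k$ containing that block. We order the blocks seen by a vertex by their tops, lowest first. Among blocks with the same top, those of larger level come first. Two vertices order their common blocks in the same way.

\begin{lemma}\label{lem:decode}
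Let $u,v\in V$ be distinct, and let $B$ be the first block seen by both. Then $A(u,v)=\Theta_B(\sigma_B(u),\sigma_B(v))$.
\end{lemma}

\begin{proof}
Let $y$ be the least common ancestor of $u$ and $v$. Let $k$ be largest such that both vertices see the block of level $k$ containing $y$; level $0$ shows that $k$ exists. Call this block $C$, and let $c$ be its top. If $k\leq r$, let $F$ be the factor of level $k+1$ containing $y$. By (S2) and the choice of $k$, one of the two vertices does not see $F$. By symmetry we may assume that it is $v$.

We first show that the table of $C$ gives $A(u,v)$. This is clear if $k=r+1$. Otherwise, by (S3), the branch of $v$ meets at least two factors of level $k+1$ inside $C$ strictly below $F$, or at least one if $k=r$. The top $q$ of the lowest one satisfies $v\preceq q\preceq q^+\prec y$. Hence $u\in V_c\setminus V_{q^+}$, and \eqref{eq:table} applies.

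Now suppose that $B\neq C$, so that $B$ precedes $C$. The top $b$ of $B$ is a common ancestor of $u$ and $v$. So $y\preceq b\preceq c$, and $b\in C$. If the level of $B$ were at most $k$, then $B$ would contain $C$ and could not precede it. Hence $k\leq r$, and $B$ lies in a factor $F'\subseteq C$ of level $k+1$ that $v$ sees. As $F'$ contains the ancestor $b$ of $y$, it is equal to $F$ or lies above $F$ on the branch of $v$. By (S3), $v$ sees $F$, a contradiction.
\end{proof}

Let $f_1,\dots,f_r$ be the pointers of the tower $\cB_1,\dots,\cB_r$. A \emph{word} is a composition of these maps, possibly empty.

\begin{lemma}\label{lem:reach}
If $u$ sees a factor or a block $X$, then $\ent_X(u)=w(u)$ for a word $w$ of length at most $2rK$.
\end{lemma}

\begin{proof}
Let $F$ be a factor of level $k\in[r]$ that meets the branch of $u$, and let $x=\ent_F(u)$. The sequence $x,f_k(x),f_k^2(x),\dots$ first lists the entries of $u$ into the blocks of level $k$ inside $F$. It then reaches $p(\tp(F))$, after at most $K$ steps in total.

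We now follow the rules, starting from $\ent_T(u)=u$. Rule (S2) costs at most $K$ steps for $k\in[r]$. It costs none on levels $0$ and $r+1$, where blocks and factors coincide. In rule (S3), the lowest factor $F$ has the same entry as $B$. The second lowest factor is seen only if $k+1\leq r$. Its entry is $p(\tp(F))$, which costs at most $K$ applications of $f_{k+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r\geq 1$ and let $\Cc$ be a class with rankwidth (resp.\ linear rankwidth) at most~$r$. The following are equivalent:
\begin{enumerate}
\item $\Cc$ is stable,
\item $\Cc$ excludes some semi-induced half-graph,
\item $\Cc$ is a transduction of a class with treewidth (resp.\ pathwidth) at most $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is immediate, and $3\Rightarrow1$ is Theorem~\ref{thm:twstable}. For $2\Rightarrow3$, let $\Cc$ exclude the half-graph of order $h$. Apply the construction above to $G\in\Cc$, and let $H$ be the pointer graph of $\cB_1,\dots,\cB_r$. By Lemma~\ref{lem:pointer}, $H$ has treewidth at most $r$, and the pointers are definable in a monadic lift of $H$.

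We discard the block of level $0$, which comes last and has the zero table. We also discard the blocks of level $r+1$ that consist of a leaf, as no two vertices see the same one. Every other block $B$ is determined by an \emph{anchor} and a \emph{tag}.
\begin{itemize}
\item If $B$ has level $k\in[r]$, its anchor is $p(\tp(B))$. Its tag records $k$ and which of the at most two children of the anchor is $\tp(B)$.
\item If $B=\{y\}$ has level $r+1$, its anchor is $y$ and its tag is $r+1$.
\end{itemize}
If $u$ sees $B$, the anchor is a strict ancestor of $u$. It equals $f_k(\ent_B(u))$ in the first case and $\ent_B(u)$ in the second. By Lemma~\ref{lem:reach}, it is $w(u)$ for a nonempty word $w$ of length at most $2rK+1$.

Mark each leaf $u$ with the ordered list of the tuples
\[
\bigl(w,\ \text{tag of }B,\ \sigma_B(u),\ \Theta_B\bigr),
\]
one for each remaining block $B$ that it sees. The number of possible lists is bounded in terms of $r$ and $h$, so they can be stored in unary predicates. An item of the list of $u$ with word $w$, and an item of the list of $v$ with word $w'$, describe the same block if and only if their tags agree and $w(u)=w'(v)$. This is a first-order condition. By Lemma~\ref{lem:decode}, distinct leaves $u$ and $v$ are adjacent in $G$ if and only if their lists have a common block and the first one satisfies $\Theta_B(\sigma_B(u),\sigma_B(v))=1$. This is expressed by a formula that depends only on $r$ and $h$.

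Now let $v_1,\dots,v_n$ be a linear order of width at most $r$. Let $T$ be the caterpillar in which $x_1=v_1$ and, for $i\geq2$, the node $x_i$ has children $x_{i-1}$ and $v_i$. It has width at most $r$, since $r\geq1$. Let $L=\{x_1,\dots,x_n\}$ be the branch of $x_1$. For $i\geq2$, \eqref{eq:parent} gives $f_k(v_i)\in\{x_i,f_k(x_i)\}$. So the anchor of every block in the list of $v_i$ is also reached from $x_i$, by a word that is no longer. We represent $v_i$ by $x_i$, and store at $x_i$ the list of $v_i$ with these new words. The same decoding then defines $G$ in a monadic lift of $H_L$, which has pathwidth at most $r$ by Lemma~\ref{lem:pointer}.
\end{proof}

\subsection{Optimality}

\begin{lemma}\label{lem:converse}
For $r\geq1$, the class $\TW_r$ is a transduction of the class of pointer graphs of towers of height $r$.
\end{lemma}

\begin{proof}
Let $G\in\TW_r$, and let $T$ be the elimination tree of a connected chordal supergraph of $G$ on $V$ with clique number at most $r+1$. Thus $T$ is a rooted tree on $V$, and every edge of $G$ joins a node to one of its ancestors. Let $T_x$ be the set of descendants of $x$. The set $S(x)$ of strict ancestors of $x$ with a neighbor in $T_x$ has size at most $r$. For $x'\preceq x\preceq y$ we have $S(x')\setminus T_y\subseteq S(x)\setminus T_y$. Hence $\delta(x,y)=|S(x)\setminus T_y|$ is a rank function of order $r$. Apply Lemma~\ref{lem:factor}, and let $f_1,\dots,f_r$ be the pointers of the tower $\cF_1,\dots,\cF_r$.

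Let $us$ be an edge of $G$ with $u\prec s$. Let $F_k$ be the factor of level $k$ containing $s$, and let $x_k=\ent_{F_k}(u)$. Then $x_0=u$ and $x_{r+1}=s$. Fix $k\leq r$ and let $t=\tp(F_k)$. Suppose that the branch of $u$ meets at least two factors of level $k+1$ inside $F_k$ strictly below $F_{k+1}$, or at least one if $k=r$. The top $q$ of the lowest one satisfies $u\preceq q\preceq q^+\prec s\preceq t$. Then $s$ belongs to $S(q)\setminus T_{q^+}$ but not to its subset $S(q)\setminus T_t$. This contradicts $\delta(q,q^+)=\delta(q,t)$.

It follows that $x_{k+1}\in\{x_k,f_{k+1}(x_k)\}$ for $k<r$, and that $x_{r+1}=x_r$. So $s=w(u)$ for a word $w$ of length at most $r$. Mark each $u$ with the set of words $w$ of length at most $r$ for which $w(u)$ is a neighbor of $u$ in $G$. By Lemma~\ref{lem:pointer}(3), a fixed formula then defines $G$ in a monadic lift of the pointer graph.
\end{proof}

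\begin{theorem}\label{thm:levels}
Let $r\geq 1$. A class is a transduction of a class with treewidth (resp.\ pathwidth) at most $r$ if and only if it is a transduction of a stable class with rankwidth (resp.\ linear rankwidth) at most $r$. In particular, $r$ cannot be replaced by $r-1$ in item~3 of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
One direction follows from Theorem~\ref{thm:main} and transitivity. For the other, let $\Dd_r$ be the class of pointer graphs of towers of height $r$. By Lemma~\ref{lem:pointer} and Theorem~\ref{thm:twstable}, it is stable and has rankwidth at most $r$. By Lemma~\ref{lem:converse}, $\TW_r$ is a transduction of $\Dd_r$.

The class $\PW_r$ is itself stable and has linear rankwidth at most $r$. Indeed, order the vertices by the left endpoints of their intervals in an interval supergraph with clique number at most $r+1$. In each initial segment, at most $r$ vertices have a neighbor outside the segment.

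Finally, by Theorem~\ref{thm:strict}, $\Dd_r$ is not a transduction of $\TW_{r-1}$, and $\PW_r$ is not a transduction of $\PW_{r-1}$.
\end{proof}

\section{Linear rankwidth}\label{sec:linear}

In this section no half-graph is excluded. We take $V=[n]$ and assume that the natural order has width at most $r$. For $Z\subseteq[n]$ and $u<v$, we say that $Z$ \emph{separates} $u$ and $v$ if some $z\in Z$ satisfies $u<z<v$.

\subsection{A normal form}

We replace the activity intervals of \cite{NORS} by intervals that do not refer to one another. We use the classical interval decomposition of a sequence of linear maps $W_1\to\dots\to W_n$ between finite-dimensional spaces \cite{Gab}. It states that the spaces have bases such that every basis vector is mapped to zero or to a basis vector, and no two basis vectors are mapped to the same basis vector.

\begin{lemma}\label{lem:normal}
There are vectors $a_v,b_v\in\F^r$ $(v\in V)$ and sets $Z_1,\dots,Z_r\subseteq V$ such that, for all $u<v$,
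\[
A(u,v)=\sum_{i\,:\,Z_i\text{ does not separate $u$ and $v$}}a_u(i)\,b_v(i).
\]
\end{lemma}

\begin{proof}
Let $W_t$ be the row space of $A[[t],V\setminus[t]]$, which has dimension at most $r$. Deleting the coordinate $t$ gives a linear map $W_{t-1}\to W_t$. Choose bases as above. From left to right, give the basis vectors of each $W_t$ distinct numbers in $[r]$, so that the image of a basis vector keeps its number whenever it is nonzero. Let $e_i^t$ be the basis vector of $W_t$ with number $i$, and let $e_i^t=0$ if there is none. Let $Z_i$ be the set of $t\geq2$ such that $e_i^{t-1}$ is mapped to zero.

Write the row of $u$ in $W_u$ as $\sum_ia_u(i)e_i^u$. Let $b_v(i)$ be the coordinate $v$ of $e_i^{v-1}$, and let $b_1=0$. For $u<v$, the image of $e_i^u$ in $W_{v-1}$ is zero if $Z_i$ separates $u$ and $v$, and it is $e_i^{v-1}$ otherwise. Reading the coordinate $v$ of the image of the row of $u$ gives the formula.
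\end{proof}

\subsection{Coloring with cographs}

\begin{lemma}\label{lem:parity}
Let $X,Z_1,\dots,Z_k\subseteq[n]$. Join two elements of $X$ if the number of indices $i$ such that $Z_i$ does not separate them is odd. The resulting graph can be partitioned into at most $2^k$ cographs with cotrees of depth at most $k+2$.
\end{lemma}

\begin{proof}
For $k=0$ the graph is edgeless. For $k\geq1$, cut $X$ from left to right into runs $X_1,X_2,\dots$ of consecutive elements. Make each run as long as possible subject to the condition that some $Z_i$ separates no two of its elements.

Let $u\in X_j$ and $v\in X_{j'}$ with $j'\geq j+2$. Every $Z_i$ separates $u$ and $v$, as otherwise $X_{j+1}$ could have been extended by the first element of $X_{j+2}$. So there are no edges between distinct runs whose indices have the same parity.

On each run, the graph is the complement of the graph defined by $k-1$ of the sets. By induction, the run can be partitioned into $2^{k-1}$ cographs with cotrees of depth at most $k+1$. Use one set of $2^{k-1}$ colors for the even runs and another for the odd runs. Each color then induces a disjoint union of such cographs.
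\end{proof}

The graph used below for the lower bound is an ordered variant of the graphs defined by bilinear forms in \cite{GR,Pee}.

\begin{theorem}\label{thm:cog}
Every graph with linear rankwidth at most $r$ can be partitioned into at most $4^r$ cographs with cotrees of depth at most $r+2$. Moreover, $2^{r-1}/(r+1)^2\leq g(r)\leq 4^r$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:normal}. Classify the vertices $v$ by the pair of sets
\[
I=\{i:a_v(i)=1\},\qquad J=\{i\in I:b_v(i)=1\}.
\]
Within one class we have $a_u(i)b_v(i)=1$ exactly when $i\in J$. So the class induces the graph of Lemma~\ref{lem:parity} for the sets $Z_i$ with $i\in J$. The total number of cographs is at most
\[
\sum_{J\subseteq I\subseteq[r]}2^{|J|}=4^r.
\]
As cographs are perfect, $g(r)\leq4^r$.

For the lower bound, take as vertices all pairs $v=(a_v,b_v)\in\F^r\times\F^r$ with $a_v\cdot b_v=0$, in any order. There are at least $4^r/2$ of them. Join $u<v$ if $a_u\cdot b_v=1$. The order has width at most $r$.

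If $u_1<\dots<u_s$ is a clique, the matrix $(1+a_{u_i}\cdot b_{u_j})_{i,j}$ is triangular with ones on the diagonal. It has rank at most $r+1$, so $\omega\leq r+1$.

Let $X$ be an independent set. For $v\in X$, let $W(v)$ be the span of the vectors $a_u$ with $u\in X$ and $u\leq v$. Then $v\in W(v)\times W(v)^\perp$, which is a set of size $2^r$. The spaces $W(v)$ form a chain, so there are at most $r+1$ of them, and $|X|\leq(r+1)2^r$. Hence $\chi\geq2^{r-1}/(r+1)$.
\end{proof}

\subsection{Counting}

\begin{theorem}\label{thm:count}
For $r\geq 2$, the number of unlabeled graphs of order $n$ with linear rankwidth at most $r$ lies between $2^{(2r-3)n-O_r(\log n)}$ and $2^{(2r+1)n}$.
\end{theorem}

\begin{proof}
For the upper bound, we choose spaces $R_t\subseteq\F^t$ of dimension $\min(t,r)$ that contain all columns of $A[[t],V\setminus[t]]$. Start with $R_0=0$. The columns for $t+1$ lie in $R_t\times\F$ and span a space of dimension at most $\min(t+1,r)$. So we can take for $R_{t+1}$ the space $R_t\times\F$ if $t<r$, and one of its hyperplanes otherwise. Given $R_t$, there are fewer than $2^{r+1}$ choices for $R_{t+1}$. There are at most $2^r$ choices for the neighborhood of $t+1$ in $[t]$, since it belongs to $R_t$. These choices determine the graph.

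For the lower bound, let $s=r-1$ and $N=n-2s$. Assign pairs $(a_v,b_v)\in\F^s\times\F^s$ to the vertices $1,\dots,N$. Call $u$ and $v$ \emph{balanced} if $a_u\cdot b_v=a_v\cdot b_u$, and require consecutive vertices to be balanced. This is one linear condition on each new pair, so there are at least $2^{(2s-1)N}$ assignments. Let $e_1,\dots,e_s$ be the standard basis. Put $s$ extra vertices with pairs $(e_i,0)$ at the beginning of the order, and $s$ extra vertices with pairs $(0,e_i)$ at the end. Let $A(u,v)=a_u\cdot b_v$ for $u<v$, and then switch the adjacency of $v$ and $v+1$ for all $1\leq v<N$. The order has width at most $s+1=r$.

Suppose we are given the unlabeled graph and the positions in it of the extra vertices and of the vertex $1$. The neighbors of $v$ among the extra vertices determine $(a_v,b_v)$. Among the non-extra vertices, the consecutive pairs are exactly the balanced pairs with $A(u,v)\neq a_u\cdot b_v$. So we recover the order and the assignment. Each unlabeled graph therefore arises from at most $n^{2s+1}$ assignments.
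\end{proof}

\section{Conclusion and open problems}

On stable classes, rankwidth and treewidth define the same hierarchy under transductions, and so do linear rankwidth and pathwidth. Theorem~\ref{thm:main} only encodes the dense class in the sparse one. Our pointer graph depends on the chosen decomposition, and we do not claim that it can be defined from the original graph, as the sparse graphs of \cite{DGP,MS} can.

\begin{problem}
What is the least $f(r)$ such that every stable class with rankwidth at most $r$ is transduction-equivalent to a class with treewidth at most $f(r)$, if such a bound exists?
\end{problem}

By Theorem~\ref{thm:levels}, any such bound satisfies $f(r)\geq r$. On the structural side, Theorem~\ref{thm:cog} determines $\log_2 g(r)$ only up to a factor of $2+o(1)$.

\begin{problem}
Is it true that $g(r)=2^{r+o(r)}$?
\end{problem}

\end{document}
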